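# The Dixit–Maji transformation of generalized Lambert series by one residue calculation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dixit and Maji, extending work of Kanemitsu, Tanigawa and Yoshimoto, transformed the series $\sum_{n\ge1} n^{N-2h}/(e^{n^Nx}-1)$ for all integers $N\ge1$ and $h$. Their theorem contains Ramanujan's formula for $\zeta(2m+1)$ and a relation between $\zeta(2m+1)$ and $\zeta(2Nm+1)$. We prove the full theorem by adding up the residues of one elementary function. The proof uses no integral inversion, no estimates for $\Gamma$ or $\zeta$, and no division into cases.

## 1. The theorem and its known proofs

Fix an integer $N\ge1$ and a real number $x>0$. Let $B_k$ be the Bernoulli numbers, and put

$$
s=\frac{N-2h+1}{N},\qquad A_n=\pi\Big(\frac{2\pi n}{x}\Big)^{1/N},\qquad \theta_j=\frac{\pi j}{2N}.
$$

Define $f_0(n)=e^{-A_n}/(2\sinh A_n)$ and, for $0<j<N$,

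$$
f_j(n)=\frac{\cos\big(2A_n\sin\theta_j+(2h-1)\theta_j\big)-e^{-2A_n\cos\theta_j}\cos\big((2h-1)\theta_j\big)}{\cosh(2A_n\cos\theta_j)-\cos(2A_n\sin\theta_j)}.
$$

**Theorem** (Dixit–Maji [8, Theorem 1.1]). *For every integer $h$ with $N-2h\ne-1$,*

$$
\begin{aligned}
\sum_{n\ge1}\frac{n^{N-2h}}{e^{n^Nx}-1}
={}&-\frac12\zeta(2h-N)+\frac{\Gamma(s)\zeta(s)}{Nx^{s}}\\
&+\frac{\zeta(2h)}{x}+(-1)^{h+1}2^{2h-1}\pi^{2h}\sum_{j=1}^{\lfloor h/N\rfloor}\Big(\frac{-1}{4\pi^2}\Big)^{jN}\frac{B_{2j}B_{2h-2jN}\,x^{2j-1}}{(2j)!\,(2h-2jN)!}\\
&+\frac{(-1)^{h+1}}{N}\Big(\frac{2\pi}{x}\Big)^{s}\sum_{n\ge1}n^{s-1}\sum_{\substack{0\le j<N\\ N-j\ \mathrm{odd}}}f_j(n).
\end{aligned}
\tag{1}
$$

Empty sums are zero, and $\Gamma(s)\zeta(s)$ is defined by continuity at negative even $s$. The last line combines the two expressions that [8] gives for odd and even $N$.

### Previous work

Ramanujan knew the case $N=1$ and the case $(N,h)=(2,1)$. Wigert [14] treated $h=N/2$ with $N$ even. Kanemitsu, Tanigawa and Yoshimoto proved (1) for $0<h\le N/2$ in [9], and for even $N$ and $h\ge N/2$ in [10]. Dixit and Maji [8] removed these restrictions.

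The simplest proof of the full theorem known to me is that of [8] together with [9]. It has five stages.

1. Write the series as an inverse Mellin transform of $\Gamma(w)\zeta(w)\zeta(Nw-N+2h)$.
2. Shift the line of integration, using Stirling's formula and bounds for $\zeta$ in vertical strips.
3. Determine which poles of $\Gamma$ are cancelled by trivial zeros of the two zeta factors.
4. Apply the functional equation to both zeta factors and change variables.
5. Expand into a double Dirichlet series and evaluate the resulting Mellin integrals, according to the parity of $N$.

The excluded case $N-2h=-1$ requires a further calculation with a double pole.

Later generalizations use more machinery: Raabe's integral in [7], and Voronoï summation and Meijer $G$-functions in [1]. More elementary arguments are known for subfamilies. Chavan [4] treats $N=1$ by partial fractions. Chavan, Chavan, Vignat and Wakhare [5] use convolutions of Dirichlet series to obtain the relation between $\zeta(2m+1)$ and $\zeta(2Nm+1)$, which concerns odd $N$ and one residue class of $h$ modulo $N$. See [3, 6] for surveys.

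### What is new

The contribution is a shorter and more elementary proof of (1), valid for all $N$ and $h$ at once. It replaces the five stages above by one application of the residue theorem to

$$
\frac{z^{N-2h}\coth(xz^N/2)}{2\,(e^{2\pi iz}-1)} .
$$

The nonzero real poles give the left side of (1) and $\zeta(2h-N)$. The non-real poles give the series on the right and $\Gamma(s)\zeta(s)$. The origin gives the middle line.

The key observation is that, for complex $h$, the contributions of the nonzero poles have the common factor $1+e^{-2\pi ih}$. This yields identity (6) below, which extends at once to every $h$, including the case excluded from the Theorem.

The devices used are classical. The keyhole contour and the continuation in the exponent are Riemann's [13, §2.4]. Products of two cotangents were used by Ramanujan (see [3]) and by Siegel [12]. For $N=1$, loop integrals of this kind underlie the proofs of Ramanujan's formula by Berndt [2] and by Komori, Matsumoto and Tsumura [11]. Indexing the dual series by roots in the upper half-plane follows Zagier's generalized eta transformation [15], which corresponds to $h=0$.

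The residue calculation uses only the Dirichlet series of $\zeta$ and its meromorphic continuation. To put the result into the notation of (1), we use two textbook facts [13, Chapter II]:

$$
\zeta(1-s)=2(2\pi)^{-s}\cos\Big(\frac{\pi s}{2}\Big)\Gamma(s)\zeta(s),
\tag{2}
$$

$$
\zeta(2h)=-\frac{(2\pi i)^{2h}B_{2h}}{2\,(2h)!}\quad(h=0,1,\dots),\qquad \zeta(2h)=0\quad(h=-1,-2,\dots).
\tag{3}
$$

No result of [8], [9] or [10] is used.

## 2. The proof

### 2.1. The integral

Let $E(u)=1/(e^u-1)$, so that $E(u)+E(-u)=-1$. Put

$$
g(z)=z^N\Big(E(xz^N)+\frac12\Big)=\sum_{j\ge0}\frac{B_{2j}}{(2j)!}\,x^{2j-1}z^{2jN},
\tag{4}
$$

where the expansion holds near $0$. The function $g$ is even. Its poles are the points $\pm\rho$, where $\rho$ runs over the following points of the upper half-plane:

$$
\rho=\Big(\frac{2\pi n}{x}\Big)^{1/N}e^{i\pi(2k-1)/(2N)},\qquad n\ge1,\quad 1\le k\le N.
\tag{5}
$$

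Each pole $p$ is simple, with residue $p^N/(Nxp^{N-1})=p/(Nx)$.

Let $\delta=\pi/(4N)$. Cut the plane along the ray $\arg z=-\delta$, and define powers of $z$ using $-\delta\le\arg z\le2\pi-\delta$. Fix $0<r<\min\{1,(2\pi/x)^{1/N}\}$. Let $H$ be the contour that comes in from infinity along $\arg z=2\pi-\delta$, goes clockwise round $|z|=r$, and returns to infinity along $\arg z=-\delta$.

For **complex** $h$, still with $s=(N-2h+1)/N$, define

$$
I(h)=\int_H z^{-2h}g(z)E(2\pi iz)\,dz,
$$

$$
L(h)=\sum_{n\ge1}n^{N-2h}E(xn^N),\qquad
T(h)=\frac{2\pi i}{Nx}\sum_\rho\rho^{1-2h}E(-2\pi i\rho),
$$

$$
M(h)=\frac1N\Big(\frac{2\pi}{x}\Big)^{s}\frac{\zeta(1-s)}{2\cos(\pi s/2)}-\frac12\zeta(2h-N).
$$

On the cut we have $\operatorname{Re}(xz^N)=x|z|^N/\sqrt2$ and $\operatorname{Re}(2\pi iz)=2\pi|z|\sin\delta$. The integrand therefore decays exponentially there, and $I$ is entire. The series $L$ and $T$ converge locally uniformly in $h$; for $T$, use $\operatorname{Im}\rho\ge|\rho|\sin(\pi/2N)$. So $L$ and $T$ are entire too, while $M$ is meromorphic.

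**Proposition.** *As meromorphic functions of $h\in\mathbb C$,*

$$
I(h)=\big(1+e^{-2\pi ih}\big)\big(L(h)-M(h)-T(h)\big).
\tag{6}
$$

*Proof.* By the identity theorem, we may assume that $\operatorname{Re}s<0$ and $s\notin\mathbb Z$. Write $\varepsilon=e^{-2\pi ih}$. On our branch, $(-p)^{-2h}=\varepsilon p^{-2h}$ whenever $p$ is a positive integer or one of the points $\rho$.

*Closing the contour.* For each $c>0$, the function $E$ is bounded on the set of points at distance at least $c$ from $2\pi i\mathbb Z$. Indeed, it has period $2\pi i$, and $|E(u)|\le2$ when $|\operatorname{Re}u|\ge1$.

Let $\nu$ be a positive integer. As $R$ runs over $[\nu+\frac14,\nu+\frac34]$, the number $xR^N$ covers a closed interval of length at least $x/2$. Choose such an $R$ with $xR^N$ at distance at least $\min(x/4,\pi)$ from $2\pi\mathbb Z$. Then $E(xz^N)$ and $E(2\pi iz)$ are bounded on $|z|=R$, uniformly in $\nu$.

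The integral over this circle is therefore $O(R^{N+1-2\operatorname{Re}h})=O(R^{N\operatorname{Re}s})$, which tends to $0$. Hence $I(h)$ is $2\pi i$ times the sum of the residues at the simple poles $\pm n$ and $\pm\rho$. The sums below converge absolutely because $\operatorname{Re}s<0$.

*The poles $\pm n$.* Since $g$ is even, they contribute

$$
(1+\varepsilon)\sum_{n\ge1}n^{-2h}g(n)=(1+\varepsilon)\Big(L(h)+\frac12\zeta(2h-N)\Big).
\tag{7}
$$

*The poles $\pm\rho$.* Since $E(2\pi i\rho)=-1-E(-2\pi i\rho)$, they contribute

$$
\frac{2\pi i}{Nx}\sum_\rho\rho^{1-2h}\big(E(2\pi i\rho)-\varepsilon E(-2\pi i\rho)\big)
=-(1+\varepsilon)T(h)-\frac{2\pi i}{Nx}\sum_\rho\rho^{1-2h}.
\tag{8}
$$

Put $q=e^{i\pi(s-1)/2}$. Since $1-2h=N(s-1)$, we have $\rho^{1-2h}=(2\pi n/x)^{s-1}q^{2k-1}$ and $q^{2N}=-\varepsilon$. The sum over $k$ is geometric:

$$
\sum_{k=1}^Nq^{2k-1}=\frac{q^{2N}-1}{q-q^{-1}}=\frac{1+\varepsilon}{2i\cos(\pi s/2)}.
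$$

Summing over $n$ gives

$$
\frac{2\pi i}{Nx}\sum_\rho\rho^{1-2h}=\frac{1+\varepsilon}{N}\Big(\frac{2\pi}{x}\Big)^s\frac{\zeta(1-s)}{2\cos(\pi s/2)}.
$$

Adding (7) and (8) now gives (6). ∎

### 2.2. Integer $h$

Let $h$ be any integer. The integrand is now single-valued, so the two rays of $H$ cancel, and $I(h)$ is $-2\pi i$ times the residue at $0$. Multiplying the series (4) by

$$
2\pi i\,E(2\pi iz)=\sum_{k\ge0}\frac{B_k}{k!}(2\pi i)^kz^{k-1},
$$

we find $I(h)=2Q(h)$, where

$$
Q(h)=-\frac12\sum_{0\le j\le h/N}\frac{B_{2j}B_{2h-2jN}}{(2j)!\,(2h-2jN)!}\,(2\pi i)^{2h-2jN}x^{2j-1}.
$$

Since $N(s-1)=1-2h$ is odd, $s$ is not an odd integer. So $M$ is regular at $h$ unless $s=0$, that is, unless $N-2h=-1$. For all other integers $h$, identity (6) reads

$$
\boxed{\,L(h)=M(h)+Q(h)+T(h).\,}
\tag{9}
$$

### 2.3. Matching the notation

It remains to observe that $M$, $Q$ and $T$ are the three lines on the right of (1).

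By (2), $M(h)$ is the first line.

By (3), the term $j=0$ of $Q(h)$ is $\zeta(2h)/x$; when $h<0$ there is no such term and $\zeta(2h)=0$. Also $(2\pi i)^{2h-2jN}=(-1)^h(2\pi)^{2h}(-4\pi^2)^{-jN}$. So $Q(h)$ is the second line.

For the third line, put $j=N+1-2k$ in (5). Then $\rho=i(2\pi n/x)^{1/N}e^{-i\theta_j}$, and so

$$
T(h)=\frac{(-1)^{h+1}}{N}\Big(\frac{2\pi}{x}\Big)^s\sum_{n\ge1}n^{s-1}\sum_{\substack{|j|<N\\ N-j\ \mathrm{odd}}}\frac{e^{i(2h-1)\theta_j}}{\exp(2A_ne^{-i\theta_j})-1}.
\tag{10}
$$

In the inner sum, the term $j=0$, if present, is $1/(e^{2A_n}-1)=f_0(n)$. For $j>0$, the terms $\pm j$ are complex conjugates. With $a=2A_n\cos\theta_j$, $b=2A_n\sin\theta_j$ and $\varphi=(2h-1)\theta_j$, their sum is

$$
2\operatorname{Re}\frac{e^{i\varphi}}{e^{a-ib}-1}
=\frac{2\big(e^a\cos(b+\varphi)-\cos\varphi\big)}{e^{2a}-2e^a\cos b+1}
=\frac{\cos(b+\varphi)-e^{-a}\cos\varphi}{\cosh a-\cos b}=f_j(n).
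$$

So $T(h)$ is the third line, and the Theorem is proved. ∎

## 3. The other three transformations of Dixit and Maji

Theorems 1.2–1.4 of [8] follow directly from (9) and (10), without using (2) or (3).

Let $\alpha,\beta>0$ satisfy $\alpha\beta^N=\pi^{N+1}$, and take $x=2^N\alpha$. Then

$$
2A_n=(2n)^{1/N}\beta,\qquad \kappa:=\frac{x}{2\pi}=2^{N-1}\Big(\frac\alpha\beta\Big)^{N/(N+1)}.
$$

Substituting $\pi=(\alpha\beta^N)^{1/(N+1)}$ and writing $d=2h-N-1$, we get

$$
Q(h)=(-1)^{h+1}2^{d}\alpha^{\frac d{N+1}}\sum_{0\le j\le h/N}\frac{(-1)^{jN}B_{2j}B_{2h-2jN}}{(2j)!\,(2h-2jN)!}\,\alpha^{\frac{2j}{N+1}}\beta^{\frac{2N(h-jN)}{N+1}}.
\tag{11}
$$

**Odd zeta values.** Let $N$ be odd and $h=\frac{N+1}2+Nm$ with $m\in\mathbb Z$, so that $s=-2m$. For $j=-2\ell$, the numerator in (10) is $(-1)^\ell$. Hence $T(h)=(-1)^m\kappa^{2m}U_m/N$, where

$$
U_m=(-1)^{\frac{N+3}2}\sum_{|\ell|\le\frac{N-1}2}(-1)^\ell\sum_{n\ge1}\frac{n^{-2m-1}}{\exp\big((2n)^{1/N}\beta e^{i\pi\ell/N}\big)-1}.
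$$

For $m\ne0$, multiplying (9) by $\alpha^{-2Nm/(N+1)}$ gives [8, Theorem 1.2]:

$$
\begin{aligned}
&\alpha^{-\frac{2Nm}{N+1}}\Big(\frac12\zeta(2Nm+1)+\sum_{n\ge1}\frac{n^{-2Nm-1}}{e^{(2n)^N\alpha}-1}\Big)\\
&\quad=\big(-\beta^{\frac{2N}{N+1}}\big)^{-m}\,\frac{2^{2m(N-1)}}{N}\Big(\frac12\zeta(2m+1)+U_m\Big)\\
&\qquad+(-1)^{m+\frac{N+3}2}2^{2Nm}\sum_{j=0}^{\lfloor\frac{N+1}{2N}+m\rfloor}\frac{(-1)^jB_{2j}B_{N+1+2N(m-j)}}{(2j)!\,(N+1+2N(m-j))!}\,\alpha^{\frac{2j}{N+1}}\beta^{N+\frac{2N^2(m-j)}{N+1}}.
\end{aligned}
\tag{12}
$$

The case $N=1$ is Ramanujan's formula.

**The excluded case.** Let $N$ be odd and let $h\to\frac{N+1}2$ in (6), so that $s\to0$. The functions $I$, $L$ and $T$ are continuous, so (9) remains true with $M$ replaced by its limit. Since $2h-N=1-Ns$ and $\zeta(1-s)=-1/s+\gamma+O(s)$,

$$
M(h)=\frac1{2N}\Big(-\frac1s+\gamma+\log\kappa\Big)-\frac12\Big(-\frac1{Ns}+\gamma\Big)+O(s)
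\ \longrightarrow\ \frac{\log\kappa-(N-1)\gamma}{2N}.
$$

Therefore

$$
\sum_{n\ge1}\frac1{n\,(e^{(2n)^N\alpha}-1)}-\frac{U_0}{N}
=\frac{(N-1)(\log2-\gamma)}{2N}+\frac{\log(\alpha/\beta)}{2(N+1)}+Q\Big(\frac{N+1}2\Big).
$$

With $Q$ given by (11), this is [8, Theorem 1.3].

**The generalization of Wigert's formula.** Let $N$ be even and $h=\frac N2+Nm$ with $m\in\mathbb Z$, so that $s=\frac1N-2m$. For $j=-(2\ell+1)$, the numerator in (10) is $-i(-1)^{m+\ell}e^{i\theta_{2\ell+1}}$. Pairing conjugate terms turns (9) into

$$
\begin{aligned}
&\frac12\zeta(2Nm)+\sum_{n\ge1}\frac{n^{-2Nm}}{e^{(2n)^N\alpha}-1}
=Q(h)+\frac{(-1)^m\kappa^{2m-\frac1N}}{N}\Bigg(\frac{\zeta(2m+1-\frac1N)}{2\cos\frac{\pi}{2N}}\\
&\qquad-2(-1)^{N/2}\sum_{\ell=0}^{N/2-1}(-1)^\ell\sum_{n\ge1}n^{\frac1N-2m-1}\operatorname{Im}\frac{e^{i\theta_{2\ell+1}}}{\exp\big((2n)^{1/N}\beta e^{i\theta_{2\ell+1}}\big)-1}\Bigg).
\end{aligned}
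$$

Using (11) and multiplying by $\alpha^{-(2Nm-1)/(N+1)}$ gives [8, Theorem 1.4].

## 4. Remarks

1. For integers $h>(N+1)/2$, neither the cut nor analytic continuation is needed. Formula (9) then says only that the residues of the meromorphic function $z^{-2h}g(z)/(e^{2\pi iz}-1)$ add up to zero. This range contains the relation (12) between $\zeta(2m+1)$ and $\zeta(2Nm+1)$ for every $m\ge1$.

2. Identity (6) accounts for the parity condition that Ramanujan attached to these series in the Lost Notebook (see [8, §1]). The integral reduces to a residue whenever $2h$ is an integer. When $2h$ is odd, however, the factor $1+e^{-2\pi ih}$ vanishes and both Lambert series drop out.
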